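\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\def\R{\mathbb{R}}
\def\I{\mathbb{I}}
\def\D{\mathcal{D}}
\def\C{\mathcal{C}}
\def\Ham{\mathcal{H}}
\def\Lag{\mathcal{L}}
\def\ii{{\bf i}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hess}{Hess}

\title{Hamiltonization of Measure Preserving Chaplygin Systems with Two Degrees of Freedom and of the Unbalanced Rubber Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a nonholonomic Chaplygin system with two degrees of freedom and compact energy sublevel sets is Hamiltonian after a time rescaling, for some symplectic structure, if and only if it preserves a smooth measure. Chaplygin's reducing multiplier theorem is the case where the density does not depend on the velocities. The Hamiltonization is global, and is given by a nonlinear Legendre transform that is computed from the density by one quadrature. As an application we Hamiltonize a sphere with arbitrary mass distribution that rolls without slipping or spinning in an explicit, arbitrarily weak, potential. For a generic sphere this cannot be done with any affine almost Poisson bracket and conformal factor, and without the potential it cannot be done at all.
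\end{abstract}

\section{Introduction and Outline}

The Hamiltonization problem asks which nonholonomic systems become Hamiltonian after a symmetry reduction and a rescaling of time. The model for most of the known answers is Chaplygin's reducing multiplier theorem of 1911 \cite{Chaplygin}. It concerns Chaplygin systems with two degrees of freedom, and is often quoted as saying that an invariant measure implies Hamiltonization. What it really requires is a \emph{basic} invariant measure, one whose density $\rho$ depends only on the configuration. The new momentum and time are then $p=\rho\,v$ and $d\tau=\rho\,dt$.

The method has been extended in several directions. Borisov and Mamaev Hamiltonized the Chaplygin sphere \cite{BM2001}, and Garc\'ia-Naranjo \cite{GN} explained their bracket as a conformal multiple of a reduced \emph{affine almost Poisson bracket}. This led to the theory of gauge transformations \cite{BalseiroGN,GNMontaldi,BalseiroYapu}. Gyroscopic forces are treated in \cite{BBM2015}, and higher dimensional Chaplygin systems in \cite{FedorovJovanovic,GNMarrero,BelrhaziMestdag}. These results give sufficient conditions, or characterize the success of a particular ansatz. Without an ansatz, Bolsinov, Borisov and Mamaev \cite{BBM2011} showed that an invariant measure suffices in a neighborhood of a periodic orbit, and also studied neighborhoods of invariant tori.

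In this paper we give a global necessary and sufficient condition, with no restriction on the form of the symplectic structure, the Hamiltonian or the time rescaling. Theorem \ref{T:Main} states that \emph{a Chaplygin system with two degrees of freedom and compact energy sublevel sets is Hamiltonizable if and only if it preserves a smooth measure}. The potential is otherwise arbitrary, and nothing is assumed about integrability or about the equilibria. The theorem applies, for instance, to every strictly convex body that rolls without slipping or spinning on a plane. Chaplygin's substitution $p=\rho\,v$ is replaced by the equation
\[
\frac{\partial p}{\partial\varphi}=\rho\,\frac{\partial v}{\partial\varphi},
\]
where $\varphi$ is the polar angle of the velocity $v$. The statement is false for three or more degrees of freedom.

The closest antecedent of the construction lies outside mechanics. Following the approach of Busemann and Pogorelov to Hilbert's fourth problem \cite{Pogorelov}, \'Alvarez Paiva and Berck \cite{APB} used Crofton's formula to turn a measure on the manifold of paths of a reversible path geometry into a Finsler metric with those paths as geodesics. On one energy level, and away from zero velocity, our formula is a differentiated form of theirs. We need more than that. The energy levels must be assembled into a single symplectic manifold, smoothly across the boundaries of the Hill regions and the equilibria, where there is no path geometry. This fails for some invariant measures, and we show how to correct them.

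Our second result is that the theorem reaches rolling problems which the earlier methods cannot. The unbalanced, dynamically asymmetric rubber sphere is a standard example of a nonholonomic system that is not Hamiltonian. It has a complete set of integrals, but it has limit cycles and no invariant measure \cite{BM2008,BBM2012}. Theorem \ref{T:Sphere} shows that it becomes Hamiltonizable in the potential
\[
\varepsilon\int_0^\infty\frac{dt}{\det(G+t)},\qquad \varepsilon\neq0,
\]
where $G$ is the horizontal block of the inertia tensor about the contact point. The invariant measure is an anisotropic Gaussian in the velocities, and no affine bracket has a conformal factor. (A version of the nonholonomic particle that falls outside the classical theory is discussed in \cite[\S4.1]{GNMarrero}.)

Section \ref{S:Background} fixes notation and determines the scope of affine brackets in two degrees of freedom. The nonlinear Legendre transform is constructed in section \ref{S:Legendre}, and the main theorem and its sharpness are proved in section \ref{S:Main}. Section \ref{S:Nonbasic} gives a general source of measures that are not basic. The rubber sphere is treated in section \ref{S:Sphere}, and section \ref{S:Final} indicates what is left open.

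\section{Background}
\label{S:Background}

\subsection*{Chaplygin Systems}

A Chaplygin system is a nonholonomic system whose configuration space is a principal bundle $Q\to S$, whose constraint distribution $\D$ is a principal connection, and whose Lagrangian is an invariant kinetic minus potential energy. The dimension of the \emph{shape space} $S$ is the number of degrees of freedom. The Lagrangian induces a Riemannian metric $\langle\cdot,\cdot\rangle$ and a potential $U$ on $S$. We use the metric to identify vectors with covectors, and denote by $\pi:TS\to S$ the projection.

The reduced dynamics is a vector field $X$ on $TS$, see \cite{Koiller,CCLM,GNMarrero}. It describes a particle on $S$ subject to $U$ and to a force that is quadratic in the velocity and orthogonal to it. Consequently:
\begin{enumerate}
\item[(a)] $X$ is of \emph{second order}: $\pi_*X(v)=v$.
\item[(b)] $X$ preserves the energy $E=\frac12|v|^2+U$.
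\item[(c)] $X$ is \emph{reversible}: the map $v\mapsto-v$ takes $X$ to $-X$.
\end{enumerate}
The main theorem uses only these three properties.

The reduced standard nonholonomic bracket is the inverse of a non-degenerate two-form $\Omega_{\rm nh}$ that satisfies $\ii_X\Omega_{\rm nh}=dE$. This form differs from the canonical form $\Omega_S=dq\wedge dp$ by a semi-basic term \cite{CCLM,EKMR,GNMarrero}.

\subsection*{Invariant Measures and Hamiltonization}

Let $\nu$ be the Liouville measure on $TS$. By a \emph{smooth measure} we mean $\rho\nu$ with $\rho\in C^\infty(TS)$ strictly positive. It is \emph{basic} if $\rho$ is a function on $S$.

\begin{definition}
The system is \emph{Hamiltonizable} if there exist a symplectic form $\Omega$ on $TS$ and smooth functions $\Ham$ and $\mu>0$ on $TS$ such that $\ii_{\mu X}\Omega=d\Ham$. We call $\mu$ the \emph{conformal factor}. The new time is given by $dt=\mu\,d\tau$.
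\end{definition}

\subsection*{The Scope of Affine Brackets}

An affine bracket in the sense of \cite{GN} is obtained by adding to the canonical form of $T^*Q$ a semi-basic two-form $\Omega_0$ that annihilates the free Hamiltonian vector field. The bracket depends only on the restriction of the sum to the distribution $\C$ of vectors that are tangent to the constraint manifold and project into $\D$.

\begin{proposition}
\label{P:Affine}
For a Chaplygin system with two degrees of freedom, every affine bracket equals the standard one. If the reduced bracket satisfies the Jacobi identity after multiplication by a positive function on $TS$, then $X$ preserves a basic measure.
\end{proposition}
\begin{proof}
Since $\Omega_0$ is semi-basic, its restriction to $\C$ at a point with velocity $v\in\D_q$ is the pull-back of a two-form on the plane $\D_q$. This form annihilates $v$. It is therefore zero if $v\ne0$, and by continuity also if $v=0$. This proves the first claim.

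The hypothesis of the second claim is that $f\Omega_{\rm nh}$ is closed for some $f>0$. Let $w_1,w_2$ be independent vertical vectors. Both $\Omega_{\rm nh}(w_1,w_2)$ and $d\Omega_{\rm nh}(w_1,w_2,\cdot)$ vanish, so
\[
0=d(f\Omega_{\rm nh})(w_1,w_2,\cdot)=df(w_1)\,\ii_{w_2}\Omega_{\rm nh}-df(w_2)\,\ii_{w_1}\Omega_{\rm nh}.
\]
By non-degeneracy, $f$ is a function on $S$. The Hamiltonian vector field $X/f$ preserves $f^2\nu$, and hence $X$ preserves $f\nu$.
\end{proof}

\section{The Legendre Transform of an Invariant Measure}
\label{S:Legendre}

Let $S$ be a surface and let $X$ satisfy (a), (b) and (c). Given a local orientation, let $R_t$ be the rotation of the fibers of $TS$ by the angle $t$, let $V$ be its infinitesimal generator, and put $J=R_{\pi/2}$. We write $Z$ for the generator of the dilations $v\mapsto e^tv$. It commutes with $V$, and
\[
V(E)=0,\qquad Z(E)=|v|^2.
\]

\begin{definition}
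Let $\rho\in C^\infty(TS)$ be positive and even in the velocities. Its \emph{Legendre transform} $P_\rho:TS\to T^*S$ and its \emph{multiplier} $\kappa_\rho:TS\to\R$ are
\begin{align}
P_\rho(v)&=\frac12\int_{-\pi}^0\rho(R_tv)\,JR_tv\;dt,\label{E:P}\\
\kappa_\rho(v)&=\frac12\int_{-\pi}^0|\sin t|\,\bigl(\rho+Z(\rho)\bigr)(R_tv)\;dt.\label{E:kappa}
\end{align}
\end{definition}

Reversing the orientation replaces $(R_t,J)$ by $(R_{-t},-J)$. Under $t\mapsto t+\pi$ the integrand of (\ref{E:P}) changes sign and that of (\ref{E:kappa}) does not. Hence neither formula depends on the orientation, and $S$ need not be orientable. Both objects are smooth on all of $TS$, including the zero section, and they are analytic if $\rho$ and the metric are. Moreover $P_\rho$ is odd and $\kappa_\rho$ is even. For basic $\rho$ we get Chaplygin's $P_\rho(v)=\rho v$ and $\kappa_\rho=\rho$.

\begin{proposition}
\label{P:Jacobian}
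The derivative $DP_\rho$ along the fibers satisfies
\begin{equation}
\label{E:DP}
DP_\rho(v)Jv=\rho\,Jv,\qquad\langle DP_\rho(v)v,v\rangle=\kappa_\rho|v|^2,\qquad\det DP_\rho=\rho\,\kappa_\rho.
\end{equation}
\end{proposition}
\begin{proof}
The value $P_\rho(R_\theta v)$ is given by (\ref{E:P}) with limits $\theta-\pi$ and $\theta$. Differentiating at $\theta=0$ and using that $\rho$ is even gives the first identity. For the second, apply $Z$ under the integral sign and use $\langle JR_tv,v\rangle=-|v|^2\sin t$. Thus, for $v\neq0$, the matrix of $DP_\rho$ in the basis $\{v,Jv\}$ is triangular with diagonal entries $\kappa_\rho$ and $\rho$. The third identity follows, and extends to $v=0$ by continuity.
\end{proof}

\begin{theorem}
\label{T:Identity}
Suppose that $\rho$ is even and that $X$ preserves $\rho\nu$. Then the closed two-form $\Omega_\rho:=P_\rho^*\Omega_S$ satisfies
\begin{equation}
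\label{E:Identity}
\ii_X\Omega_\rho=\kappa_\rho\,dE\qquad\text{on all of }TS.
\end{equation}
\end{theorem}
\begin{proof}
Both sides are smooth, so it suffices to work where $v\ne0$, over an open set of $S$ that carries an oriented orthonormal frame. Let $\sigma$ be the pull-back by $\pi$ of the area form, and let $\varphi$ be the angle of $v$ in the frame. Then
\[
\nu=\sigma\wedge|v|\,d|v|\wedge d\varphi=dE\wedge\sigma\wedge d\varphi.
\]
By (a) we have $\ii_X\sigma=\langle Jv,\pi_*\,\cdot\,\rangle$. Therefore $\Omega_\rho=-d\lambda$, with
\begin{equation}
\label{E:lambda}
\lambda=\langle P_\rho(v),\pi_*\,\cdot\,\rangle=\frac12\int_{-\pi}^0R_t^*(\rho\,\ii_X\sigma)\,dt.
\end{equation}

Let $\Sigma$ be a level set of $E$ in this region. It is a three-manifold, it is invariant under every $R_t$, and $X$ is tangent to it. Put $\eta=\rho\,\sigma\wedge d\varphi$. Since $X$ preserves $dE$ and $\rho\nu=dE\wedge\eta$, we have $dE\wedge\pounds_X\eta=0$. So $X$ preserves the restriction of $\eta$ to $\Sigma$, that is, the two-form
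\[
\beta:=(\ii_X\eta)|_\Sigma
\]
is closed. We need two further properties of it. First, $\ii_V\eta=\rho\,\sigma$, so
\[
\ii_V\beta=-\rho\,\ii_X\sigma.
\]
Second, $R_{-\pi}$ preserves $\eta$ because $\rho$ is even, and it reverses $X$ by (c). Hence $R_{-\pi}^*\beta=-\beta$.

The rotations join the reversal of velocities to the identity without leaving $\Sigma$. Cartan's formula and (\ref{E:lambda}) now give
\[
2\beta=\beta-R_{-\pi}^*\beta=\int_{-\pi}^0R_t^*\pounds_V\beta\,dt=d\int_{-\pi}^0R_t^*\ii_V\beta\,dt=-2\,d\lambda|_\Sigma.
\]
Thus $\Omega_\rho|_\Sigma=\beta$. Since $\ii_X\beta=0$, the one-form $\ii_X\Omega_\rho$ vanishes on every $\Sigma$, and so it is a multiple of $dE$.

To find the factor we evaluate on $Z$. Using $\lambda(Z)=0$ and (\ref{E:DP}),
\[
\Omega_\rho(X,Z)=(\pounds_Z\lambda)(X)=\langle DP_\rho(v)v,v\rangle=\kappa_\rho|v|^2=\kappa_\rho\,dE(Z).\qedhere
\]
\end{proof}

By (\ref{E:DP}), the form $\Omega_\rho$ degenerates at the zeros of $\kappa_\rho$. These do occur. For a Hamiltonian system with the Gibbs density $\rho=e^{-E}$ one finds $\kappa_\rho=(1-|v|^2)e^{-E}$. They can be removed by changing the weight of each energy level.

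\begin{proposition}
\label{P:Weight}
Suppose that the sets $\{E\le h\}$ are compact, and let $\rho_0$ be smooth, positive and even. There is a real analytic function $k:\R\to\R$ such that, for $\rho=e^{k(E)}\rho_0$, the multiplier $\kappa_\rho$ is strictly positive and $P_\rho:TS\to T^*S$ is a diffeomorphism.
\end{proposition}
\begin{proof}
The closed set $B=\{Z(\log\rho_0)\le-\frac12\}$ does not meet the zero section, where $Z$ vanishes. Hence $-Z(\log\rho_0)/|v|^2$ is continuous and positive on $B$. Let $M(h)$ be its maximum on the compact set $B\cap\{E\le h\}$, with $M(h)=0$ if this set is empty. The function $M$ is non-decreasing, so there is a real analytic $k$ with $k'\ge M$ on $\R$. (Take $k'(h)=M(2)+\sum_{j\geq1}(h/j)^{2n_j}$, with the integers $n_j$ increasing fast enough.) Then
\begin{equation}
\label{E:Radial}
Z(\log\rho)=Z(\log\rho_0)+k'(E)|v|^2\ge-\tfrac12\qquad\text{on }TS.
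\end{equation}
It follows that $\rho+Z(\rho)\ge\rho/2$, so $\kappa_\rho>0$. By (\ref{E:DP}), $P_\rho$ is a local diffeomorphism on each fiber.

Inequality (\ref{E:Radial}) also says that $|v|^{1/2}\rho$ does not decrease along rays. On a given fiber we thus have $\rho\ge c|v|^{-1/2}$ for $|v|\ge1$, with $c>0$, and
\[
|P_\rho(v)|\ge\frac{\langle P_\rho(v),v\rangle}{|v|}=\frac{|v|}2\int_{-\pi}^0|\sin t|\,\rho(R_tv)\,dt\ge c|v|^{1/2}.
\]
A proper local diffeomorphism of the plane is a covering map, and therefore a diffeomorphism. So $P_\rho$ is a bijective local diffeomorphism from $TS$ to $T^*S$.
\end{proof}

\section{Hamiltonization with Two Degrees of Freedom}
\label{S:Main}

\begin{theorem}
\label{T:Main}
Let $X$ be the reduced vector field of a Chaplygin system with two degrees of freedom or, more generally, any vector field on the tangent bundle of a surface $S$ that satisfies {\rm(a), (b)} and {\rm(c)}. Suppose that the sets $\{U\le h\}$ are compact, as is the case if $S$ is closed. The following are equivalent:
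\begin{enumerate}
\item The system is Hamiltonizable.
\item The system preserves a smooth measure.
\item There exist a fiber preserving, odd diffeomorphism $P:TS\to T^*S$ and a smooth function $\mu>0$ such that, in the variables $(q,p)=P(q,v)$ and the time $dt=\mu\,d\tau$, the equations of motion are
\[
\frac{dq}{d\tau}=\frac{\partial\Ham}{\partial p},\qquad\frac{dp}{d\tau}=-\frac{\partial\Ham}{\partial q},\qquad\Ham=E\circ P^{-1}.
\]
\end{enumerate}
If the system and the measure in 2 are real analytic, then $P$, $\mu$ and $\Ham$ can be taken real analytic.
\end{theorem}
\begin{proof}
Clearly 3 implies 1. If 1 holds, then $\mu X$ preserves $\Omega\wedge\Omega$, so $X$ preserves $\mu\,\Omega\wedge\Omega$ and 2 holds.

Assume 2, and let $\rho_1\nu$ be invariant. By (c) the measure $\rho_1(-v)\nu$ is invariant too, so $\rho_0(v)=\rho_1(v)+\rho_1(-v)$ is an even invariant density. The sets $\{E\le h\}$ are compact, and we may take $\rho=e^{k(E)}\rho_0$ as in proposition \ref{P:Weight}. By (b) it is again an even invariant density. Put $P=P_\rho$ and $\mu=1/\kappa_\rho$. Equation (\ref{E:Identity}) becomes $\ii_{\mu X}P^*\Omega_S=dE$, which is 3. Every step preserves analyticity.
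\end{proof}

\begin{remark}
Without the compactness hypothesis, an invariant measure still Hamiltonizes the system on every relatively compact open subset of $TS$. Indeed, with $k(h)=ch$ and $c$ large, (\ref{E:Radial}) holds on any given compact, rotation invariant set.
\end{remark}

The construction accounts for all Hamiltonizations of the type described in point 3.

\begin{proposition}
If $(P,\mu)$ is as in point 3 of theorem \ref{T:Main}, then $P=P_\rho$ and $\mu=1/\kappa_\rho$ for a unique even invariant density $\rho$.
\end{proposition}
\begin{proof}
Evaluating $\ii_{\mu X}P^*\Omega_S=dE$ on a vertical vector $w$ gives $\mu\langle DP(v)w,v\rangle=\langle w,v\rangle$. Linearizing at $v=0$ gives $\mu\,DP(0)=\mathrm{Id}$, so $\rho:=\mu\det DP$ is positive everywhere. It is an invariant density, because $\mu X$ preserves $(\det DP)\nu$. Taking $w=v$ and $w=Jv$ shows that $DP(v)Jv=\rho Jv$, and in particular that $\rho$ is even. Integrating this along the half circle from $-v$ to $v$ gives (\ref{E:P}). The remaining claims follow from (\ref{E:DP}).
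\end{proof}

\subsection*{Variational Principles}

\begin{corollary}
\label{C:Variational}
Under the hypotheses of theorem \ref{T:Main}, suppose that the system preserves a smooth measure, and let $\rho$ and $\Ham$ be as in its proof.
\begin{enumerate}
\item There is a function $\chi$ with $\chi'>0$ such that $\chi\circ\Ham$ has positive definite Hessian along the fibers. Hence, in a suitable time, the motions obey Hamilton's principle for a regular Lagrangian.
\item If $S$ is closed and $h>\max U$, the trajectories of energy $h$ are, up to parametrization, the geodesics of the reversible Finsler metric
\[
\|u\|_h=\frac14\int_0^{2\pi}|\langle JR_tv,u\rangle|\,\rho(R_tv)\,dt,\qquad u,v\in T_qS,\quad E(v)=h.
\]
\item If $S=S^2$, there are infinitely many periodic orbits for each energy $h>\max U$.
\end{enumerate}
\end{corollary}
\begin{proof}
We have $\partial\Ham/\partial p=\mu v$. Differentiating along $V$ and using (\ref{E:DP}) gives $\Hess\Ham(Jv,Jv)=\mu|v|^2/\rho$. So the fiber Hessian is positive on the kernel of the fiber differential $D\Ham$ when $v\neq0$. At $v=0$ it equals $(\mu/\rho)\,\mathrm{Id}$. Therefore $\Hess\Ham+c\,D\Ham\otimes D\Ham$ is positive definite on any given compact set if $c$ is large. Choosing $\chi''/\chi'$ large enough, as we did with $k'$, proves 1.

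By (\ref{E:DP}), the centrally symmetric curve $t\mapsto P_\rho(R_tv)$ has velocity $\rho JR_tv$. It is thus a convex curve of positive curvature with outer normal $R_tv$. Its support function takes the value $\langle P_\rho(v),v\rangle=\|v\|_h$ at $v$. Hence $\{\Ham=h\}$ is the unit cotangent bundle of $\|\cdot\|_h$, which proves 2. Point 3 follows because every reversible Finsler metric on $S^2$ has infinitely many closed geodesics \cite{DMMS}.
\end{proof}

\subsection*{Sharpness of the Hypotheses}

\begin{proposition}
For every $n\ge3$ there is an analytic Chaplygin system with $n$ degrees of freedom and compact energy sublevel sets that preserves the Liouville measure and is not Hamiltonizable.
\end{proposition}
\begin{proof}
Let $S=\R^2\times S^1$ have coordinates $(x,y,z)$, and let $Q=S\times\R^2$ have fiber coordinates $(w_1,w_2)$. Put $\zeta_1=\dot w_1-x\dot z$ and $\zeta_2=\dot w_2-y\dot z$. Impose the constraints $\zeta_1=\zeta_2=0$ on
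\[
\Lag=\tfrac12\left((\dot x+\zeta_1)^2+(\dot y-\zeta_2)^2+\dot z^2+\zeta_1^2+\zeta_2^2\right)-\tfrac12x^2-\tfrac3{32}y^2.
\]
The Lagrange-D'Alembert equations reduce to the divergence free system
\[
\ddot x=-\dot x\dot z-x,\qquad\ddot y=\dot y\dot z-\tfrac3{16}y,\qquad\ddot z=\dot x^2-\dot y^2.
\]
The Floquet multipliers of the $2\pi$-periodic orbit $x=y=0$, $z=t$ have moduli $1,1,e^{-\pi},e^{-\pi},e^{\pi/2},e^{3\pi/2}$. They are unaffected by a time rescaling, and they do not come in reciprocal pairs as they would for a Hamiltonian flow. For $n>3$, add uncoupled harmonic oscillators.
\end{proof}

Reversibility cannot be omitted from the implication $2\Rightarrow3$ either. On the flat torus, the system $\dot q=v$, $\dot v=(|v|^2-1)Jv$ satisfies (a) and (b) and preserves $\nu$. Suppose that $\ii_{\mu X}\Omega=dE$ with $\Omega$ symplectic. On the level $|v|=c>0$ we must have $\Omega=f\,\ii_X(\sigma\wedge d\varphi)$ with $f$ nowhere zero, so that $\Omega\wedge d\varphi=(c^2-1)f\,\sigma\wedge d\varphi$. The integral of this form over the level vanishes only for $c=1$. By Stokes' theorem it is independent of $c$, a contradiction.

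\section{Invariant Measures that are not Basic}
\label{S:Nonbasic}

We now show that a quadratic integral of the free motion singles out potentials for which there is an invariant measure, whether or not the free motion has one.

\begin{proposition}
\label{P:Killing}
Consider a Chaplygin system with reduced metric $g_1dx^2+g_2dy^2$, and put $v_1=\sqrt{g_1}\,\dot x$, $v_2=\sqrt{g_2}\,\dot y$. Suppose that for $U=0$ it has the integral $F=\frac12(k_1v_1^2+k_2v_2^2)$, where the functions $k_1(x,y)$ and $k_2(x,y)$ are nowhere equal. For $\varepsilon\ne0$ let
\[
U=\varepsilon\,\frac{\log g_2-\log g_1}{k_2-k_1},\qquad W=\varepsilon\log g_1-k_1U=\varepsilon\log g_2-k_2U.
\]
Then the system with potential $U$ preserves the measure
\[
|k_2-k_1|^{1/2}\exp\Bigl(\frac{W-F}{2\varepsilon}\Bigr)\,dx\,dy\,dv_1\,dv_2.
\]
\end{proposition}
\begin{proof}
Let $e_1=g_1^{-1/2}\partial_x$ and $e_2=g_2^{-1/2}\partial_y$. For some functions $c_1,c_2$ on $S$ we have
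\[
X=v_1e_1+v_2e_2+(c_1v_1+c_2v_2)V-e_1(U)\partial_{v_1}-e_2(U)\partial_{v_2}.
\]
Put $\ell=\log|k_2-k_1|$. The cubic terms of $X(F)$ vanish by hypothesis. This means that $e_1(k_1)=e_2(k_2)=0$, $c_1=\frac12e_2(\ell)$ and $c_2=-\frac12e_1(\ell)$. With $\psi=v_1e_1(\log g_1)+v_2e_2(\log g_2)$, we obtain
\[
X(F)=-v_1e_1(k_1U)-v_2e_2(k_2U)=X(W)-\varepsilon\psi.
\]
The divergence with respect to $dx\,dy\,dv_1\,dv_2$ is therefore
\[
\dv X=-\tfrac12\psi+c_2v_1-c_1v_2=-X\Bigl(\frac\ell2+\frac{W-F}{2\varepsilon}\Bigr).\qedhere
\]
\end{proof}

For example, take a particle in the flat space $\mathbb T^2\times\R$ with the constraint $\dot z=f(x,y)\dot x$. Here $g_1=1+f^2$, $g_2=1$, $F=\frac12v_1^2$ and $U=\varepsilon\log(1+f^2)$. Given $\varepsilon>0$, every positive function $U$ on $\mathbb T^2$ arises from some $f$, and the reduced equations are
\[
\dot x=e^{-U/2\varepsilon}v_1,\qquad\dot v_1=-e^{-U/2\varepsilon}U_x,\qquad\dot y=v_2,\qquad\dot v_2=-U_y.
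\]
They preserve $e^{-v_1^2/4\varepsilon}dx\,dy\,dv_1\,dv_2$, so they are Hamiltonizable. Their divergence is $-U_x\dot x/2\varepsilon$, so a basic invariant measure exists only if $U_{xy}=0$. As $\varepsilon\to\infty$ they converge to Hamilton's equations for $E$, and any horseshoe of the latter persists for large $\varepsilon$. The new Hamiltonizable systems thus depend on an arbitrary function of two variables, and may be chaotic.

\section{Example: The Unbalanced Rubber Sphere}
\label{S:Sphere}

Consider a sphere of radius $r$ and mass $m$ that rolls on a plane without slipping and without spinning about the vertical. Let $\I$ be the inertia tensor at the center of mass, and let $a$ be the vector from the geometric center to the center of mass. Both are arbitrary. This is an $SE(2)$-Chaplygin system whose shape space is the sphere $S^2$ of vertical unit vectors $\gamma$ in body coordinates. The body angular velocity $\omega$ satisfies
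\[
\omega\cdot\gamma=0,\qquad\dot\gamma=\gamma\times\omega=:J\omega.
\]
The potential below is suggested by proposition \ref{P:Killing}. Since the coordinates used there are singular on $S^2$, we give a direct and global proof.

\subsection*{The Reduced Equations of Motion}

Let $\mathbf x=r\gamma+a$ be the vector from the contact point to the center of mass, and let $\Pi$ be the orthogonal projection onto the plane $\gamma^\perp$. Define
\[
A=\I-m\,a\otimes a,\qquad s=m|\mathbf x|^2,\qquad K=\Pi A|_{\gamma^\perp},\qquad G=K+s,\qquad b=\Pi A\gamma.
\]
The kinetic energy is $\frac12\omega\cdot\I\omega+\frac m2|\omega\times\mathbf x|^2=\frac12\omega\cdot G\omega$. So $G$ is a positive definite operator on $\gamma^\perp$, and we put $\Delta=\det G$. Gradients and covariant derivatives refer to the round metric. For a tangent vector $\xi$,
\begin{equation}
\label{E:DK}
\nabla_\xi K=-\xi\otimes b-b\otimes\xi.
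\end{equation}
We will also use that $JN=(\adj N)J$ for a symmetric operator $N$ on a plane, where $\adj N=\tr N-N$ is the adjugate.

\begin{proposition}
In a potential $U(\gamma)$ the reduced equations are
\begin{equation}
\label{E:Sphere}
\dot\gamma=J\omega,\qquad G\dot\omega=(b\cdot\omega)\dot\gamma-\tfrac12\dot s\,\omega+J\nabla U.
\end{equation}
\end{proposition}
\begin{proof}
The center of mass has velocity $\omega\times\mathbf x$. Eliminating the contact force from the Newton-Euler equations gives, modulo a vertical reaction torque,
\[
\I\dot\omega+\omega\times\I\omega+m\,\mathbf x\times\bigl(\dot\omega\times\mathbf x+\omega\times\dot{\mathbf x}+\omega\times(\omega\times\mathbf x)\bigr)=\gamma\times\nabla U.
\]
Both $\omega$ and $\dot\omega$ are orthogonal to $\gamma$, and $\omega\times\dot{\mathbf x}=r|\omega|^2\gamma$. Modulo $\gamma$, the left side is therefore
\[
(A+s)\dot\omega+\omega\times A\omega+mr\bigl(|\omega|^2a\times\gamma+(a\cdot\omega)\gamma\times\omega\bigr).
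\]
Expanding $a\times\gamma$ in the basis $\{\omega,\gamma\times\omega\}$ shows that the last term is $mr(a\cdot\dot\gamma)\omega=\frac12\dot s\,\omega$. Finally, $\Pi(\omega\times A\omega)=-(b\cdot\omega)\dot\gamma$.
\end{proof}

\subsection*{The Invariant Measure}

Let $d\gamma\,d\omega$ be the product of the area measures of $S^2$ and $\gamma^\perp$. It equals $\nu/\Delta$. Introduce a function $F$ and a one-form $\alpha$ on $S^2$ by
\[
F=\tfrac12K\omega\cdot G\omega,\qquad\alpha(\xi)=\frac{\nabla s\cdot G\xi}{\Delta}.
\]
For $U=0$, the function $F$ is a form of the quadratic integral of \cite{BM2008,BBM2012}.

\begin{proposition}
For the system (\ref{E:Sphere}) and the measure $d\gamma\,d\omega$ we have
\begin{equation}
\label{E:Div}
X(F)=-\nabla U\cdot(\adj K)\dot\gamma,\qquad\dv X=-\tfrac12X(\log\Delta)-\tfrac12\alpha(\dot\gamma).
\end{equation}
\end{proposition}
\begin{proof}
By (\ref{E:DK}) we have $(\nabla_{\dot\gamma}K)\omega=-(b\cdot\omega)\dot\gamma$, which is orthogonal to $\omega$. Differentiating $F=\frac12|K\omega|^2+\frac s2\,\omega\cdot K\omega$ thus gives
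\[
X(F)=K\omega\cdot\bigl(G\dot\omega+\tfrac12\dot s\,\omega-(b\cdot\omega)\dot\gamma\bigr)=K\omega\cdot J\nabla U=-\nabla U\cdot(\adj K)\dot\gamma.
\]

The system $\dot\gamma=J\omega$, $\dot\omega=0$ is the round geodesic flow, and it preserves $d\gamma\,d\omega$. So $\dv X$ is the trace of $\partial\dot\omega/\partial\omega$ on $\gamma^\perp$. Using $\dot s=\nabla s\cdot J\omega$ and $\tr(G^{-1}J)=0$,
\[
\dv X=b\cdot G^{-1}\dot\gamma-\tfrac12\dot s\tr G^{-1}-\tfrac12\nabla s\cdot JG^{-1}\omega.
\]
By (\ref{E:DK}), $X(\log\Delta)=-2\,b\cdot G^{-1}\dot\gamma+\dot s\tr G^{-1}$. Since $JG^{-1}\omega=G\dot\gamma/\Delta$, the second formula follows.
\end{proof}

Now define real analytic functions on $S^2$ by
\begin{equation}
\label{E:U0}
U_0=\int_0^\infty\frac{dt}{\det(G+t)},\qquad W_0=\tfrac12\log\Delta-\tfrac12(\tr K)\,U_0.
\end{equation}

\begin{proposition}
\label{P:Key}
For every tangent vector $\xi$ we have $\alpha(\xi)=\nabla U_0\cdot(\adj K)\xi+dW_0(\xi)$.
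\end{proposition}
\begin{proof}
Both sides are continuous in $A$, so we may assume that $A$ is not scalar. The eigenvalues $k_1,k_2$ of $K$ are then distinct on a dense open set, and it is enough to work there. Let $e_1,e_2$ be corresponding unit eigenvectors. By (\ref{E:DK}), $dk_i(\xi)=-2(b\cdot e_i)(\xi\cdot e_i)$, so $e_1(k_2)=e_2(k_1)=0$. Evaluating the integral,
\[
U_0=\frac{\log(k_2+s)-\log(k_1+s)}{k_2-k_1}.
\]
Hence the two functions $\log(k_i+s)-k_iU_0$ are equal to each other, and to their mean $W_0$. Using the one with $i=2$,
\[
\nabla U_0\cdot(\adj K)e_1+e_1(W_0)=k_2\,e_1(U_0)+\frac{e_1(s)}{k_2+s}-k_2\,e_1(U_0)=\alpha(e_1).
\]
The computation for $e_2$ is the same with the indices exchanged.
\end{proof}

We call the sphere \emph{asymmetric} if $a\neq0$ and $\I$ is not invariant under the rotations about $a$. This excludes only the rubber versions of the spheres of Chaplygin and Routh.

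\begin{proposition}
\label{P:NotClosed}
For an asymmetric sphere the form $\alpha$ is not closed.
\end{proposition}
\begin{proof}
Let $T=\tr K=\tr A-\gamma\cdot A\gamma$, and choose axes in which $A=\operatorname{diag}(A_1,A_2,A_3)$. Since $\nabla s=2mr\,\Pi a$,
\begin{equation}
\label{E:alpha}
\Delta\,\alpha=s\,ds+2mr\bigl(d(a\cdot A\gamma)+\tfrac12(a\cdot\gamma)\,dT\bigr),\qquad d(\Delta\,\alpha)=\tfrac12ds\wedge dT.
\end{equation}
At $\gamma=(0,0,1)$ we have $b=0$, so $dT=0$ and $d\Delta=(\tr G)\,ds$. At this point, therefore,
\[
\Delta^2d\alpha=-4m^2r^2(\tr G)\,a_1a_2(A_2-A_1)\,d\gamma_1\wedge d\gamma_2.
\]
Suppose that $d\alpha=0$. Permuting the axes we get $a_ia_j(A_i-A_j)=0$ for all $i,j$, so $a$ is an eigenvector of $A$. We may then take $a=(0,0,|a|)$, and asymmetry means that $A_1\ne A_2$.

In this case $z=\gamma_3$ and $T$ are coordinates on an open subset of $S^2$. Put
\[
u=s+A_3=I_3+mr^2+2mr|a|z,
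\]
where $I_3$ is the moment of inertia about $a$. The polynomial $\det(K+t)=t^2+Tt+\det K$ equals $\gamma\cdot\adj(A+t)\gamma$, and so takes the value $(A_1-A_3)(A_2-A_3)z^2$ at $t=-A_3$. Together with (\ref{E:alpha}) this gives
\[
\Delta=u\,(s-A_3+T)+(A_1-A_3)(A_2-A_3)z^2,\qquad\alpha=2mr|a|\,\frac{u\,dz+\frac12z\,dT}{\Delta}.
\]
The equation $d\alpha=0$ reads $-2u^2=\Delta-z\,\partial_z\Delta$. Differentiating it with respect to $T$ gives $0=u-z\,\partial_zu=I_3+mr^2$, which is absurd.
\end{proof}

\subsection*{Hamiltonization of the Sphere}

\begin{theorem}
\label{T:Sphere}
For every mass distribution and every $\varepsilon\ne0$, the rubber sphere in the potential $U=\varepsilon U_0$ preserves the measure
\[
\Delta^{3/4}\exp\Bigl(-\frac{(\tr K)\,U_0}4-\frac{K\omega\cdot G\omega}{4\varepsilon}\Bigr)\,d\gamma\,d\omega.
\]
It is taken to a canonical Hamiltonian system on $T^*S^2$ by a real analytic change of momenta and a real analytic time rescaling. If the sphere is asymmetric, then moreover:
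\begin{enumerate}
\item For no potential is there a basic invariant measure, or an affine bracket whose reduction satisfies the Jacobi identity after multiplication by a positive function.
\item For $U=0$ there is no smooth invariant measure, and the system is not Hamiltonizable.
\end{enumerate}
\end{theorem}
\begin{proof}
For $U=\varepsilon U_0$, proposition \ref{P:Key} and the first formula in (\ref{E:Div}) give $\alpha(\dot\gamma)=X(W_0-F/\varepsilon)$. By the second formula,
\[
\dv X=-X\Bigl(\tfrac12\log\Delta+\tfrac12W_0-\frac F{2\varepsilon}\Bigr).
\]
The function in parentheses is the logarithm of the stated density. So the measure is invariant, and theorem \ref{T:Main} applies.

For a general potential, a measure $e^f\sqrt\Delta\,d\gamma\,d\omega$ is invariant if and only if $X(f)=\frac12\alpha(\dot\gamma)$. If $f$ depends only on $\gamma$, this says that $\alpha=2\,df$. Point 1 thus follows from propositions \ref{P:NotClosed} and \ref{P:Affine}. If $U=0$, then $\dot\omega$ is quadratic in $\omega$, and the terms of first order at $\omega=0$ give $\alpha=2\,d(f|_{\omega=0})$ for any smooth solution $f$. This proves point 2.
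\end{proof}

Point 2 agrees with the limit cycles found in \cite{BBM2012}. The weight needed in proposition \ref{P:Weight} is explicit for this example. Since $|F|\le\frac12\|A\|\,\omega\cdot G\omega$, inequality (\ref{E:Radial}) holds with $k(h)=\|A\|h/(2|\varepsilon|)$. The canonical momenta and the new time are then given by (\ref{E:P}) and (\ref{E:kappa}). By corollary \ref{C:Variational}, the reduced system has infinitely many periodic orbits at each energy above $\max(\varepsilon U_0)$.

\section{Final Remarks}
\label{S:Final}

The reducing multiplier and the affine brackets of the usual examples are determined by the kinetic energy and the constraints, so they work for all invariant potentials at once. Theorem \ref{T:Sphere} shows that Hamiltonization itself is a finer property, which an arbitrarily weak force can create. For the systems of theorem \ref{T:Main} it depends on the potential only through Liouville's equation for the density.

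Our results do not cover systems with gyroscopic terms linear in the velocity, such as the Chaplygin sphere on a non-zero level of its vertical angular momentum. These are not reversible. They are Hamiltonizable when they have a basic invariant measure \cite{BBM2015}. We do not know whether an arbitrary smooth invariant measure suffices. The counterexample in section \ref{S:Main} does not settle this, because its force is cubic in the velocity.

It would also be interesting to find all the potentials for which an asymmetric rubber sphere preserves a measure, and to decide whether the system of theorem \ref{T:Sphere} is integrable.

\end{document}
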